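\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rigidity for constant curvature quotients]{A short proof of rigidity for constant curvature quotients in warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Wu and Xia for closed star-shaped hypersurfaces with constant quotient $\frac{\cH_{2k+1}}{\cH_{2k}}$ in a warped product with log-convex warping function. The proof uses one extreme point and the divergence theorem. It needs no strong maximum principle, and so allows the generalized Einstein tensor to degenerate. The original statement needs one correction: it can fail when $k\geq1$, the quotient is zero and the warping function is constant on an interval. We give counterexamples in this case and prove the theorem in all others.
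\end{abstract}

\maketitle

\section{Introduction}

Consider a closed hypersurface $(\Sigma^{n-1},g)$ of a Riemannian manifold $(M^n,\bar g)$, with unit normal $\nu$ and second fundamental form $h(Y,Z)=\langle\bar\nabla_Y\nu,Z\rangle$. When $\Sigma$ moves with velocity $\nu$, its area changes at the rate $\int_\Sigma H\,d\mu$, where $H=\tr h$. More generally, the integral of its $k$-th Gauss-Bonnet curvature $L_k$ changes at the rate $-2\int_\Sigma E_{(k)}^{ij}h_{ij}\,d\mu$, where $E_{(k)}$ is Lovelock's generalized Einstein tensor \cite{Lovelock,Labbi}. This leads to the curvature functions
\[
\cH_{2k}:=L_k,\qquad \cH_{2k+1}:=-2E_{(k)}^{ij}h_{ij},
\]
whose quotient $\frac{\cH_{2k+1}}{\cH_{2k}}$ reduces to $H$ for $k=0$. The definitions of $L_k$ and $E_{(k)}$ are recalled in Section 2.

Our ambient space is a warped product
\[
M=[0,\bar r)\times_\lambda N^{n-1},\qquad \bar g=dr^2+\lambda(r)^2g_N,
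\]
with $\lambda$ smooth and positive. As usual, $N$ and $\Sigma$ are smooth and connected. We call $\Sigma$ \emph{star-shaped} if $\Theta:=\langle\partial_r,\nu\rangle\geq0$. The restriction of $r$ to $\Sigma$ is again written $r$, and an \emph{interval} always has positive length.

The characterization of closed hypersurfaces by the constancy of a curvature function is a classical subject, with Hsiung \cite{Hsiung} and Alexandrov \cite{A} among the Euclidean sources. In warped products, the mean curvature was treated by Montiel \cite{Mon}, Al\'ias-Dajczer \cite{AD} and Brendle \cite{Brendle}, and the higher order mean curvatures by Al\'ias-Impera-Rigoli \cite{AIR}. The quotients above were studied by Wu and Xia \cite{WX}. The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 1.1]{WX}, in the following corrected form.

\begin{theo}\label{main}
Let $M^n=[0,\bar r)\times_\lambda N^{n-1}$ satisfy $\lambda\lambda''-(\lambda')^2\geq0$, and let $k$ be an integer with $0\leq k<\frac{n-1}{2}$. Let $\Sigma$ be a closed star-shaped hypersurface on which $E_{(k)}$ is semi-definite, $\cH_{2k}$ has no zero, and $\frac{\cH_{2k+1}}{\cH_{2k}}$ equals a constant $c$. Then
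\[
c=(n-1-2k)(\log\lambda)'(r)\quad\text{on }\Sigma,
\]
and exactly one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is a slice $\{r_0\}\times N$;
\item[(ii)] $k\geq1$, $c=0$, the set $r(\Sigma)$ is an interval on which $\lambda$ is constant, and $E_{(k)}^{ij}\nabla_jr=0$ on $\Sigma$.
\end{itemize}
In particular, $\Sigma$ is a slice if $c\neq0$, or if $k=0$, or if $E_{(k)}$ is definite, or if $\lambda$ is not constant on any interval.
\end{theo}

The hypotheses are exactly those of \cite[Theorem 1.1]{WX}, which we quote from the arXiv version of December 2013. (The constant is misprinted there as $(n-1-2k)\log\lambda(r_0)$.) That statement asserts that (i) always holds. We do not prove this assertion, because it is false. For $n=4$, $k=1$, $\lambda\equiv1$ and $N=\mathbb S^2\times\mathbb S^1$, the graph of any function of the $\mathbb S^2$ variable that is $C^2$-close to a positive constant satisfies all the hypotheses. In Appendix A we show that (ii) occurs for every $n$, $k$ and $\lambda$ for which Theorem \ref{main} allows it. This determines the exact range of the original statement.

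\begin{coro}\label{sharp}
Fix $n$, $k$ and $\lambda$ as in Theorem \ref{main}. The hypotheses of that theorem force $\Sigma$ to be a slice for every fiber $N$ if and only if $k=0$ or $\lambda$ is not constant on any interval.
\end{coro}

The warping functions offered as examples in \cite{WX}, namely $e^r$, $\cosh r$ and those of the Kottler-Schwarzschild manifolds with fiber curvature $0$ or $-1$, are strictly increasing. For all of them the conclusion of Wu and Xia therefore stands.

Let us compare the two proofs. Following the method of \cite{Mon} and of Al\'ias and his coauthors, Wu and Xia evaluate a Hessian identity for $r$ at the lowest and the highest points of $\Sigma$. The resulting two-sided estimate shows that $(\log\lambda)'(r)$ is constant. They insert this into a second identity, for a primitive $\phi$ of $\lambda$, and finish with the strong maximum principle for $E_{(k)}^{ij}\nabla_i\nabla_j$. This last step calls for ellipticity, which semi-definiteness does not provide.

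We use only the identity for $\phi$. The second derivative test at a single point shows that its right side has a sign on all of $\Sigma$. Its left side is a divergence, so both sides vanish. This gives the value of $c$ and, if $c\neq0$, the rigidity at the same time. The identity for $r$, the two-sided estimate and the strong maximum principle all drop out. The only geometric fact added is $\Div E_{(k)}=0$, which is immediate from the second Bianchi identity.

The separate ingredients are not new. The identity for $\phi$ and the test at an extreme point are in \cite{WX}, and in \cite{AIR} for Newton tensors. Integrating such an identity is the classical device behind the Hsiung-Minkowski formulas \cite{Hsiung}; Kwong \cite[Proposition 3.1]{Kwong} gives the divergence formula for an arbitrary symmetric tensor. Labbi \cite{Labbi} observed that $E_{(k)}^{ij}\nabla_i\nabla_j$ has divergence form, and used the integration by parts that we apply when $c=0$. What this note contributes is the shorter argument, its validity for degenerate $E_{(k)}$, and the identification of case (ii). The non-compact results of \cite{WX} are not considered here.

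\section{Preliminaries}

Let $\nabla$ and $R_{ijsl}$ be the connection and the curvature tensor of $(\Sigma,g)$. Repeated indices are summed, and symmetric $2$-tensors are identified with endomorphisms by means of $g$. With $\delta^{i_1\cdots i_s}_{j_1\cdots j_s}=\det(\delta^{i_a}_{j_b})$, one defines
\begin{align}
L_k&=\frac1{2^k}\,\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}\,
{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},\label{L}\\
-2(E_{(k)})^i_j&=\frac1{2^k}\,\delta^{i\,i_1\cdots i_{2k}}_{j\,j_1\cdots j_{2k}}\,
{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},\label{E}
\end{align}
so that $L_0=1$ and $-2E_{(0)}=g$. The tensor $E_{(k)}$ is symmetric because $R_{ijsl}=R_{slij}$. It also satisfies the classical identities \cite{Lovelock}
\begin{equation}\label{basic}
\tr(-2E_{(k)})=(n-1-2k)L_k,\qquad \nabla_i(E_{(k)})^i_j=0.
\end{equation}
The first comes from $\delta^{i\,i_1\cdots i_{2k}}_{i\,j_1\cdots j_{2k}}=(n-1-2k)\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}$. For the second, apply $\nabla_i$ to \eqref{E}. Each resulting term has a factor $\nabla_i{R_{pq}}^{st}$ antisymmetrized in $i,p,q$, and so vanishes by the second Bianchi identity.

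\begin{prop}\label{identity}
Let $\phi=\phi(r)$ satisfy $\phi'=\lambda$. On any hypersurface of $M$ with unit normal $\nu$,
\begin{equation}\label{div}
\Div(-2E_{(k)}\nabla\phi)=-2E_{(k)}^{ij}\nabla_i\nabla_j\phi
=(n-1-2k)\lambda'\cH_{2k}-\lambda\Theta\cH_{2k+1}.
\end{equation}
\end{prop}

\begin{proof}
The gradient of $\phi$ in $M$ is $\lambda\partial_r$, so its Hessian in $M$ is $\frac12\mathcal L_{\lambda\partial_r}\bar g=\lambda'\bar g$. Differentiating $\nabla\phi=\lambda\partial_r-\lambda\Theta\nu$ along the hypersurface therefore gives
$\nabla^2\phi=\lambda'g-\lambda\Theta h$. Contract with $-2E_{(k)}$ and use \eqref{basic}.
\end{proof}

\section{Rigidity for the quotient $\frac{\cH_{2k+1}}{\cH_{2k}}$}

\noindent\textit{Proof of Theorem \ref{main}:}
Put $w=(n-1-2k)(\log\lambda)'$, a non-decreasing function, and $T=-2\sgn(\cH_{2k})E_{(k)}$. The sign is constant on $\Sigma$, and $T\geq0$ because $T$ is semi-definite and has positive trace by \eqref{basic}. Equation \eqref{div} becomes
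\begin{equation}\label{key}
\Div(T\nabla\phi)=T^{ij}\nabla_i\nabla_j\phi=\lambda|\cH_{2k}|\,\big(w(r)-c\,\Theta\big).
\end{equation}
Since $\nabla r=\partial_r-\Theta\nu$, star-shapedness gives $\Theta=\sqrt{1-|\nabla r|^2}$.

If $c\geq0$, let $p$ be a minimum point of $r$, and hence of $\phi$. At $p$ we have $\Theta=1$ and $\nabla^2\phi\geq0$, so \eqref{key} gives $w(r(p))\geq c$. As $w$ is non-decreasing,
\[
w(r)\geq c\geq c\,\Theta\quad\text{on all of }\Sigma.
\]
If $c<0$, a maximum point gives $w(r)\leq c\leq c\,\Theta$ in the same way. In either case the right side of \eqref{key} does not change sign. Its integral is zero by the divergence theorem, so
\begin{equation}\label{equal}
w(r)=c=c\,\Theta\quad\text{on }\Sigma.
\end{equation}
This proves the formula for $c$.

If $r$ is constant, then $\Sigma$ is open and closed in a slice, and (i) holds. Otherwise $\Theta<1$ somewhere, and \eqref{equal} forces $c=0$ and $\lambda'=0$ on the interval $r(\Sigma)$. Moreover, both sides of \eqref{key} vanish, so
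\[
\int_\Sigma\langle T\nabla\phi,\nabla\phi\rangle\,d\mu=-\int_\Sigma\phi\Div(T\nabla\phi)\,d\mu=0.
\]
Since $T\geq0$ and $\nabla\phi=\lambda\nabla r$, we obtain $T\nabla r=0$. Thus $E_{(k)}$ is not definite, which excludes $k=0$, and (ii) holds.
\qed

\appendix

\section{Counterexamples in product regions}

The construction below is not needed for Theorem \ref{main}. It shows that alternative (ii) cannot be deleted. Labbi \cite{Labbi} noted that flat submanifolds have $\cH_{2k+1}=0$ for $k\geq1$, but these also have $\cH_{2k}=0$. A curved factor of dimension exactly $2k$ makes $\cH_{2k}$ positive while $\cH_{2k+1}$ stays zero.

\begin{prop}\label{example}
Let $1\leq k<\frac{n-1}{2}$ and suppose that $\lambda$ is constant on an open interval $I$. Then there are a closed fiber $N^{n-1}$ and a graph $\Sigma$ over $N$ in $[0,\bar r)\times_\lambda N$, not a slice, on which
\[
\Theta>0,\qquad -2E_{(k)}\geq0,\qquad \cH_{2k}>0,\qquad \cH_{2k+1}=0.
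\]
\end{prop}

\begin{proof}
Write $\lambda=a$ on $I$. Let $(\mathbb S^{2k},g_{\mathbb S})$ be the unit sphere and $(\mathbb T,g_{\mathbb T})$ a flat torus of dimension $n-1-2k\geq1$. Take $N=\mathbb S^{2k}\times\mathbb T$ with $g_N=a^{-2}(g_{\mathbb S}+g_{\mathbb T})$, so that $\bar g=dr^2+g_{\mathbb S}+g_{\mathbb T}$ on $I\times N$. Fix $r_0\in I$ and a non-constant $u\in C^\infty(\mathbb S^{2k})$. For small $\varepsilon>0$ set
\[
\Sigma=\{(r_0+\varepsilon u(x),x,y):x\in\mathbb S^{2k},\ y\in\mathbb T\}\subset I\times N.
\]
This graph is not a slice, and $\Theta>0$ for its upward normal. It is the product of a hypersurface of $I\times\mathbb S^{2k}$ with $\mathbb T$, and its metric is $g_\varepsilon+g_{\mathbb T}$, where $g_\varepsilon=g_{\mathbb S}+\varepsilon^2du\otimes du$. Hence, in a product frame, a component of $h$ or of the curvature tensor vanishes as soon as one index belongs to $\mathbb T$.

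It follows from \eqref{L} that $\cH_{2k}=L_k(g_\varepsilon)$. As $\varepsilon\to0$ this tends uniformly to $L_k(g_{\mathbb S})=(2k)!$, so $\cH_{2k}>0$ for small $\varepsilon$.

In a non-zero term of \eqref{E}, the indices $i_1,\dots,i_{2k}$ are distinct and belong to the sphere, so they exhaust the sphere indices. The same is true of $j_1,\dots,j_{2k}$. Therefore $i$ and $j$ belong to $\mathbb T$, and the Kronecker symbol factors as $\delta^i_j\,\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}$. This shows that
\begin{equation}\label{degenerate}
-2E_{(k)}=\cH_{2k}\,(0\oplus g_{\mathbb T})\geq0.
\end{equation}
Since $h$ vanishes in the directions of $\mathbb T$, we conclude that $\cH_{2k+1}=0$.
\end{proof}

\noindent\textit{Proof of Corollary \ref{sharp}:}
The condition is sufficient by Theorem \ref{main} and necessary by Proposition \ref{example}.
\qed

\medskip

Finally, \eqref{degenerate} holds up to a positive constant factor on the slices with fiber $\mathbb S^{2k}\times\mathbb T$, whatever the warping function. There $E_{(k)}^{ij}\nabla_i\nabla_j$ annihilates every function of the sphere variable. So under the hypotheses of Theorem \ref{main} the strong maximum principle can fail for this operator even when $c\neq0$.

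\end{document}
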